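\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\fock}{\mathbb H_X}
\newcommand{\Xn}{X^{[n]}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fW}{\mathfrak W}
\newcommand{\sW}{\mathsf W}
\newcommand{\vt}{\vartheta}
\newcommand{\pa}{\partial}
\newcommand{\vac}{|0\rangle}

\begin{document}

\title{Hilbert schemes and nonlinear $\mathcal W$ algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
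Li, Qin and Wang showed that, on the Hilbert schemes of points of a projective surface with numerically trivial canonical class $K$, the Chern character operators and the Heisenberg operators generate a Lie superalgebra of $\mathcal W_{1+\infty}$ type. We remove the hypothesis on $K$. All commutators of the geometric generators are given by one closed formula, in which $K$ contributes quadratic terms and $K^2$ cubic terms. These relations present the associative algebra of the operators. We also find a basis of the Lie superalgebra that they generate, and extend the relations to an arbitrary level.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $X$ be a smooth complex projective surface with canonical class $K$ and Euler class $e$, and let $\Xn$ be its Hilbert scheme of $n$ points. Nakajima \cite{Na} and Grojnowski \cite{Gro} identified $\fock=\bigoplus_n H^*(\Xn,\Q)$ with the Fock space of a Heisenberg algebra with generators $\fa_n(\alpha)$. The cup product is encoded by the Chern character operators $\fG_k(\alpha)$ of \cite{Leh, LQW1}. To relate the two structures, one has to understand the algebra that both families generate.

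Li, Qin and Wang \cite{LQW2} defined operators $\fJ^p_n(\alpha)$ by explicit Heisenberg expressions. Their main theorem computes the commutators of these operators and shows that they span, with the identity, a Lie superalgebra of $\mathcal W_{1+\infty}$ type. When $K\alpha=0$, the operator $\fJ^p_n(\alpha)$ equals the geometric operator
\[
\fW^p_n(\alpha)=\frac{p!}{n}\,[\fG_p(\alpha),\fa_n(1_X)],\qquad n\ne0 .
\]
In general it does not, and the theorem leaves the commutators of the $\fW^p_n(\alpha)$ open.

Much has been learned since. The case $K=0$ was lifted to Chow groups in \cite{MN}. For the equivariant plane the algebra is the affine Yangian of $\mathfrak{gl}_1$ \cite{SV, MO}. The closest work to ours is that of Mellit, Minets, Schiffmann and Vasserot \cite{MMSV}. They attach to every $X$ a deformed $\mathcal W_{1+\infty}$ algebra, presented by generators of modes $n=0,\pm1$, and identify its positive half with the cohomological Hall algebra of zero-dimensional sheaves. Yangian relations among such generators are also proved by Pfammatter \cite{Pf} for moduli of stable sheaves and by Li and Shi \cite{LS} for Hilbert schemes. The terms of $\fG_k(\alpha)$ that involve $K$ were determined in \cite{LS} and by Mozgovoy \cite{Moz}. To our knowledge, the commutator of two arbitrary modes has not been computed when $K\neq0$.

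The main goal of this paper is to compute it, for every $X$. The answer (Theorem~\ref{th_main}) is
\[
[\fW^p_m(\alpha),\fW^q_n(\beta)]
=\Big(C^{p,q}_{m,n}+\frac{K^2-e}{12}\,E^{p,q}_{m,n}\Big)(\alpha\beta).
\]
Here $E^{p,q}_{m,n}$ is the term that multiplies $-e/12$ in \cite{LQW2}. The new part $C^{p,q}_{m,n}$ is a polynomial of degree at most three in the operators $\fW$, with the closed generating series (\ref{eq_C}). We normalize the zero modes by the universal ideal sheaf, and then the four exceptional cases of \cite{LQW2} obey the same formula as the others.

We draw three consequences. The ordered monomials in the $\fW^p_n(\alpha)$ form a basis of the algebra generated by the Chern character and Heisenberg operators, so our relations present it (Theorem~\ref{th_pbw}). In particular we get all the commutation relations of the cohomological Hall algebra. Next, the Lie superalgebra generated by these operators has a linear, a quadratic and a cubic part, parametrized by $H^*(X)$, $KH^*(X)$ and $K^2H^*(X)$ (Theorem~\ref{th_lie}). Finally, the same formula holds at any level (Theorem~\ref{th_level}). We use $K^3=Ke=e^2=0$ throughout, so we do not obtain the structure constants in equivariant cohomology.

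Let us indicate the method. Since $Ke=0$, we may work modulo $K$ and modulo $e$ separately. The first case is \cite{LQW2}. In the second, commutators become Poisson brackets, and Lehn's boundary operator generates the Benjamin--Ono flow. This link with integrable systems is well known, see \cite{CG, NS}. We use the transformation of Bock--Kruskal \cite{BK} and Nakamura \cite{Nak}, whose constant term generates the conserved quantities (cf.\ \cite{NS, GK}). It yields a tau function that obeys a Fay identity of Toda type. See \cite{TT} for such identities and their dispersionless limits, and \cite{ST} for a related appearance of the Toda hierarchy. We then show that the brackets of the generators satisfy a transport equation, and solve it.

The paper is organized as follows. Sect.~\ref{sect_def} defines the structure polynomials, and Sect.~\ref{sect_basics} recalls the facts we need about Hilbert schemes. Sect.~\ref{sect_chern} relates the Chern character operators to the tau function. Sect.~\ref{sect_action} states the main theorem and derives its consequences. The main theorem is proved in Sect.~\ref{sect_proof}.

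\section{\bf The definition of the nonlinear $\mathcal W$ algebra}\label{sect_def}

Let $K$, $e$ and $\sW^p_n$ ($p\ge0$, $n\in\Z$) be commuting indeterminates of degrees $1$, $2$ and $p+1$. Put
\begin{equation}\label{eq_series}
\sW_n(u)=\delta_{n,0}\log u+\sum_{p\ge0}\sW^p_nu^{-p-1},\qquad
\widehat\sW_n(s)=-\frac{\delta_{n,0}}{s}+\sum_{p\ge0}\sW^p_n\frac{s^p}{p!}.
\end{equation}
We attach signs $\epsilon,\eta\in\{\pm1\}$ to two variables $z,w$. Write $\epsilon_n=(\epsilon-\operatorname{sgn}n)/2$, with $\operatorname{sgn}0=0$, and $\vt_z=z\pa_z$. Define
\[
\Phi(z,u)=\sum_{n\in\Z}\epsilon_n\sW_n(u)z^{-n},\qquad
P=u+K\vt_z\Phi,\qquad \Lambda=z\exp(K\pa_u\Phi).
\]
Thus $\Phi$ is a power series in $z^\epsilon$, and $\vt_z\log\Lambda=\pa_uP$. When the first argument is $w$, we use $\eta$ in place of $\epsilon$. Our basic series is
\begin{equation}\label{eq_C}
C=\frac1K\left(\frac{N(z,w;v)}{P(z,u)-P(z,v)}-\frac{N(w,z;u)}{P(w,v)-P(w,u)}\right),
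\end{equation}
where
\[
N(z,w;v)=\frac12\cdot\frac{\Lambda(z,v)+\Lambda(w,v)}{\Lambda(z,v)-\Lambda(w,v)}\cdot\pa_vP(z,v).
\]
If $\epsilon\neq\eta$, we expand in nonnegative powers of $z^\epsilon w^\eta$. We shall also use
\[
c=\frac12\,\frac{z+w}{z-w},\qquad
c_z=\frac12\,\frac{x+z}{x-z}=\sum_n\epsilon_nx^nz^{-n},
\]
which satisfy
\begin{equation}\label{eq_cc}
c_zc_w=c\,(c_z-c_w)+\tfrac14,\qquad \vt_zc_z=c_z^2-\tfrac14 .
\end{equation}

\begin{lemma}\label{lem_regular}
The series $uvC$ lies in $\Q[K,\sW][[z^\epsilon,w^\eta,u^{-1},v^{-1}]]$. The coefficient of $u^{-1}$ in $C$ is
\begin{equation}\label{eq_edge}
\frac{N(z,w;v)-c}{K}=\frac1K\,\vt_z\log\frac{\Lambda(z,v)-\Lambda(w,v)}{z-w}-\frac12\vt_z\pa_v\Phi(z,v).
\end{equation}
\end{lemma}

\begin{proof}
The difference $P(z,u)-P(z,v)$ is $u-v$ times a unit of the power series ring. If $\epsilon=\eta$, then $\Lambda(z,v)^\epsilon-\Lambda(w,v)^\epsilon$ is $z^\epsilon-w^\epsilon$ times a unit. Hence $uv$ times either fraction in (\ref{eq_C}) has at most a simple pole along $u^{-1}=v^{-1}$ and, if $\epsilon=\eta$, along $z=w$. At $u=v$ both fractions have residue $N(z,w;v)/\pa_vP(z,v)$. At $z=w$ both have residue $z/(P(z,u)-P(z,v))$. So the poles cancel. The difference is divisible by $K$, since both fractions equal $c/(u-v)$ at $K=0$. The last claim follows from $P(z,u)=u+O(u^{-1})$ and $N(w,z;u)=-c+O(u^{-1})$.
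\end{proof}

\begin{definition}\label{def_Gamma}
Given $m,n\in\Z$, choose signs with $\epsilon_m\eta_n\ne0$, taking $\epsilon=\eta$ if $mn\geq0$. Let $\epsilon_m\eta_nC^{p,q}_{m,n}$ be the coefficient of $z^{-m}w^{-n}u^{-p-1}v^{-q-1}$ in $C$. Put
\[
\Omega_{m,n}(s,t)=(ns-mt)\big(mn(s^2+t^2)+(m^2+3mn+n^2-1)st\big),
\]
and let $E^{p,q}_{m,n}$ be the coefficient of $s^pt^q/(p!\,q!)$ in the power series $\Omega_{m,n}(s,t)\widehat\sW_{m+n}(s+t)$. The {\em structure polynomials} are
\[
\Gamma^{p,q}_{m,n}=C^{p,q}_{m,n}+\frac{K^2-e}{12}\,E^{p,q}_{m,n}.
\]
\end{definition}

For $p+q\ge3$ we have $E^{p,q}_{m,n}=\Omega^{p,q}_{m,n}\sW^{p+q-3}_{m+n}$, where, in terms of falling factorials,
\[
\Omega^{p,q}_{m,n}=mn^2(p)_3+(3mn^2+n^3-n)(p)_2\,q-(3m^2n+m^3-m)\,p\,(q)_2-m^2n\,(q)_3 .
\]
This is the integer of the same name in \cite{LQW2}. The other nonzero values are $E^{1,1}_{m,-m}=-m^3-m$ and $E^{2,0}_{m,-m}=E^{0,2}_{m,-m}=-2m^3$.

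\begin{lemma}\label{lem_shape}
\begin{enumerate}
\item[(i)] $\Gamma^{p,q}_{m,n}$ is homogeneous of degree $p+q$. Each term of $C^{p,q}_{m,n}$ of order $K^{j-1}$ has at most $j$ factors $\sW_k$, and their lower indices add up to $m+n$.
\item[(ii)] If $mn>0$, there are exactly $j$ factors and each $k$ has the sign of $m$. If $m\le0\le n$, then $m\le k\le n$. Moreover $\Gamma^{p,q}_{0,0}=0$.
\item[(iii)] At $K=0$, $C^{p,q}_{m,n}$ is the coefficient of $s^pt^q/(p!\,q!)$ in $(mt-ns)\widehat\sW_{m+n}(s+t)$. This is $(qm-pn)\sW^{p+q-1}_{m+n}$ if $p+q>0$, and $-m\delta_{m,-n}$ if $p=q=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The series $\Phi$ enters the fractions in (\ref{eq_C}) only through $K\Phi$, and $\sW_0(u)$ cancels from them if $\epsilon=\eta$. Parts (i) and (ii) follow by counting powers of the variables.

At $K=0$ the series $C$ is linear in $\Phi$. It equals
\[
\frac{\vt_z\pa_v\big(c\,(\Phi(z,v)-\Phi(w,v))\big)}{u-v}-\frac{c\,\vt_z(\Phi(z,u)-\Phi(z,v))}{(u-v)^2}
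\]
minus the same expression with $(z,u)$ and $(w,v)$ exchanged. The logarithms contribute $(\epsilon-\eta)\vt_zc/(2uv)$, which gives $-m\delta_{m,-n}$. To find the rest, substitute $x^ny^p$ for $\sW^p_n$, so that $\Phi(z,u)$ becomes $c_z/(u-y)$. By (\ref{eq_cc}) the result is
\[
\frac{c_z\,\vt_wc_w}{(u-y)^2(v-y)}-\frac{c_w\,\vt_zc_z}{(u-y)(v-y)^2},
\]
whose coefficients are $\epsilon_m\eta_n(qm-pn)x^{m+n}y^{p+q-1}$.
\end{proof}

For example, expanding (\ref{eq_edge}) gives
\begin{equation}\label{eq_examples}
\sum_{q\ge0}C^{0,q}_{m,n}v^{-q-1}=
\begin{cases}
\pa_v\sW_{-2}(v)-\frac K2\big(\pa_v\sW_{-1}(v)\big)^2, &(m,n)=(-1,-1),\\[2pt]
K^{-1}\big(\exp(K\pa_v\sW_0(v))-1\big), &(m,n)=(-1,1),\\[2pt]
2\exp(K\pa_v\sW_0(v))\,\pa_v\sW_{-1}(v), &(m,n)=(-2,1).
\end{cases}
\end{equation}

\section{\bf Basics on Hilbert schemes of points on surfaces}\label{sect_basics}

We follow the conventions of \cite{LQW2}. Cohomology is rational, brackets of operators are supercommutators, and $\tau_k:X\to X^k$ is the diagonal. Let $\mathcal Z_n\subset\Xn\times X$ be the universal subscheme, and let $p_1,p_2$ be the projections. The operator $\fG_k(\alpha)$ is the cup product with
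\[
p_{1*}\big([\operatorname{ch}(\mathcal O_{\mathcal Z_n})\,p_2^*\operatorname{td}(X)]_{k+2}\cdot p_2^*\alpha\big),
\]
where the subscript denotes complex degree. Put $\mathfrak d=\fG_1(1_X)$, $\mathfrak f'=[\mathfrak d,\mathfrak f]$ and $\mathfrak f^{(k)}=(\operatorname{ad}\mathfrak d)^k\mathfrak f$. The following results of \cite{Na, Gro, Leh, LQW1} are collected in \cite[Theorem 3.1, Lemma 4.5]{LQW2}.

\begin{theorem}\label{th_known}
\begin{enumerate}
\item[(i)] $[\fa_m(\alpha),\fa_n(\beta)]=-m\delta_{m,-n}\int_X\alpha\beta$ and $\fa_0=0$. The space $\fock$ is the Fock space generated from $\vac$ by the $\fa_n(\alpha)$ with $n<0$.
\item[(ii)] $\fa_n'(\alpha)=-\frac n2\sum_{k}:\fa_k\fa_{n-k}:(\tau_{2*}\alpha)-\frac{n(|n|-1)}2\fa_n(K\alpha)$.
\item[(iii)] $k!\,[\fG_k(\alpha),\fa_{-1}(\beta)]=\fa_{-1}^{(k)}(\alpha\beta)$.
\item[(iv)] If $\mathfrak f\vac=0$, $\mathfrak f'=0$ and $[\mathfrak f,\fa_{-1}(\beta)]=0$ for all $\beta$, then $\mathfrak f=0$.
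\end{enumerate}
\end{theorem}

It is convenient to compute in an algebra that does not depend on $X$. Take symbols $a_n$ ($n\neq0$) of degree $1$ with $a_ma_n-a_na_m=-m\delta_{m,-n}e$. Consider the possibly infinite rational combinations of normally ordered monomials $a_{n_1}\cdots a_{n_k}$ with $k$ and $\sum n_i$ fixed. Their $\Q[K,e]$-span is an algebra in which commutators are divisible by $e$, and we set $\{A,B\}=(AB-BA)/e$. Let $\A$ be the reduction of this algebra, with its bracket, to
\[
R=\Q[K,e]/(K^3,Ke,e^2).
\]
Modulo $e$ it is a commutative Poisson algebra with $\{a_m,a_n\}=-m\delta_{m,-n}$. The order of the factors is immaterial in any product divisible by $K$. Since $K\A\cap e\A=0$, {\em an identity holds in $\A$ if it holds modulo $K$ and modulo $e$}.

For $A\in\A$ and $\alpha\in H^*(X)$, define an operator $A(\alpha)$ by
\[
(a_{n_1}\cdots a_{n_k})(\alpha)=\fa_{n_1}\cdots\fa_{n_k}(\tau_{k*}\alpha),\qquad 1(\alpha)=\int_X\alpha,
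\]
and by $(\gamma A)(\alpha)=A(\gamma\alpha)$ for $\gamma\in R$. The transfer property \cite[Lemma 3.2]{LQW2} says that
\begin{equation}\label{eq_transfer}
[A(\alpha),B(\beta)]=\{A,B\}(\alpha\beta),\qquad
(AB)(\alpha)=\sum_iA(\alpha_{i,1})B(\alpha_{i,2}),
\end{equation}
where $\tau_{2*}\alpha=\sum_i\alpha_{i,1}\otimes\alpha_{i,2}$. Write $:a^k:_n$ for the sum of $:a_{n_1}\cdots a_{n_k}:$ over $\sum n_i=n$. By Theorem~\ref{th_known}~(i) and (ii), we have $\mathfrak d=d(1_X)$ with
\[
d=-\tfrac16:a^3:_0-\tfrac K2\sum_{n>0}(n-1)a_{-n}a_n .
\]
We put $A'=\{d,A\}$.

\begin{lemma}\label{lem_faithful}
If $A(\alpha)=0$ for all classes $\alpha$ on a $K3$ surface, then $A\in K\A$. If the same also holds on $\mathbb P^2$, then $A=0$.
\end{lemma}

\begin{proof}
Write $A=A_0+eA_1+KA_2+K^2A_3$, where the $A_i$ are normally ordered with rational coefficients. Each $A_i$ is determined by the operator $A_i([\mathrm{pt}])$. Now take successively $\alpha=[\mathrm{pt}]$ and $1_X$ on the $K3$ surface, then a line and $1_X$ on $\mathbb P^2$.
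\end{proof}

We need the following part of \cite[Theorem 4.6, Lemma 5.2, Theorem 5.5]{LQW2}.

\begin{theorem}\label{th_LQW}
Let $X$ be a $K3$ surface.
\begin{enumerate}
\item[(i)] $\fG_k(\alpha)=G_k(\alpha)$ for an element $G_k\in\A/K\A$ of degree $k+2$ without constant term, and $(k+2)!\,G_k\equiv-:a^{k+2}:_0$ modulo $e$.
\item[(ii)] Put $\fJ^p_n(\alpha)=\frac{p!}n[\fG_p(\alpha),\fa_n(1_X)]$ for $n\neq0$, $\fJ^p_0=p!\,\fG_{p-1}$ for $p>0$, and $\fJ^0_0=0$. Then, omitting terms with a negative upper index,
\[
[\fJ^p_m(\alpha),\fJ^q_n(\beta)]=(qm-pn)\fJ^{p+q-1}_{m+n}(\alpha\beta)
-\frac{\Omega^{p,q}_{m,n}}{12}\fJ^{p+q-3}_{m+n}(e\alpha\beta)+\delta_{m,-n}\int_X\gamma^{p,q}\alpha\beta .
\]
Here $\gamma^{0,0}=-m$, $\gamma^{2,0}=\gamma^{0,2}=2\gamma^{1,1}=(m^3-m)e/6$, and the other $\gamma^{p,q}$ vanish.
\end{enumerate}
\end{theorem}

\section{\bf Chern character operators}\label{sect_chern}

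In the first two subsections we set $e=0$ and do not assume that $K$ is nilpotent.

\subsection{A tau function}

Let $\mathcal O$ be the ring of functions holomorphic near the circle $|x|=1$. Write $f=f_++f_0+f_-$ for the decomposition into positive, zero and negative powers of $x$, and put $\oint f=f_0$ and $\vt=x\pa_x$. For $a\in\mathcal O[K]$, set $b=u-a$. The equation
\begin{equation}\label{eq_miura}
\exp h=b+K\vt h_+
\end{equation}
determines recursively a unique $h\in\log u+u^{-1}\mathcal O[K][[u^{-1}]]$.

Let $\mathcal M=\mathbb C[K]\log u+u^{-1}\mathbb C[K][[u^{-1}]]$. The map $f(u)\mapsto f(u)-f(u-K)$ is injective on $\mathcal M$. Define $F=F[b]\in u\log u-u+\mathcal M$ by
\begin{equation}\label{eq_F}
F(u)-F(u-K)=Kh_0,\quad\text{that is,}\quad
\pa_uF=\frac{K\pa_u}{1-\exp(-K\pa_u)}\,h_0 .
\end{equation}
We write $F[b+f]$ when $a$ is replaced by $a-f$, and $D_f$ for the corresponding directional derivative. For constant $f$, uniqueness shows that this replacement is the same as $u\mapsto u+f$. At $K=0$ we have $F=\oint(b\log b-b)$.

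For complex $z$, put $\delta_z=x/(x-z)=c_z+\frac12$ and
\[
\Psi[b](z)=\begin{cases}\exp(-h_+(z)),&|z|<1,\\ \exp(h_0+h_-(z)),&|z|>1.\end{cases}
\]
Finally, let
\[
H(f)=\frac{F[b+Kf/2]+F[b-Kf/2]-2F[b]}K=\frac K4D_f^2F+\frac{K^3}{192}D_f^4F+\cdots .
\]

\begin{lemma}\label{lem_fay}
Let $z\neq w$ be nonzero complex numbers off the unit circle.
\begin{enumerate}
\item[(i)] $K\log\Psi[b](z)=F[b-K\delta_z]-F[b-K]$.
\item[(ii)] $(z-w)\exp H(c_z+c_w)=z\exp H(c_z-c_w+1)-w\exp H(c_z-c_w-1)$.
\item[(iii)] $F$ is unchanged when $a(x)$ is replaced by $a(1/x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{eq_miura}), the inner and outer parts $\psi,\chi$ of $\Psi[b]$ satisfy
\begin{equation}\label{eq_jump}
(b-K\vt)\psi=\chi,\qquad \psi_-=\chi_+=0,\qquad \psi_0=1.
\end{equation}
These conditions characterize $\Psi[b]$ among Laurent series in $u^{-1}$. Indeed, the difference $\xi$ of two choices of $\psi$ satisfies $u\xi=(a\xi+K\vt\xi)_+$, and so vanishes.

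The function $x\Psi[b-K](x)$ also satisfies the first equation in (\ref{eq_jump}). Dividing a solution of that equation by $x-z$ replaces $b$ by $b-K\delta_z$. Therefore
\begin{equation}\label{eq_darboux}
\Psi[b-K\delta_z](x)=\frac{\rho\,x\,\Psi[b-K](x)-z\,\Psi[b](x)}{x-z},\qquad
\rho=\frac{\Psi[b](z)}{\Psi[b-K](z)},
\end{equation}
since the right side is regular at $z$ and $\infty$ and equals $1$ at $0$.

Setting $x=\infty$ gives $h_0[b-K\delta_z]-h_0[b-K]=\log\rho$. Thus the two sides of (i), which lie in $\mathcal M$, have the same image under $f(u)\mapsto f(u)-f(u-K)$. This proves (i).

Next set $x=w$ in (\ref{eq_darboux}), apply (i), and write $\langle f\rangle$ for the formal symbol $\exp(F[b-Kf]/K)$. We obtain
\[
(z-w)\langle\delta_z+\delta_w\rangle\langle1\rangle
=z\langle1+\delta_z\rangle\langle\delta_w\rangle-w\langle1+\delta_w\rangle\langle\delta_z\rangle .
\]
Replacing $b$ by $b+K(\delta_z+\delta_w+1)/2$ gives (ii).

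For (iii), solve (\ref{eq_jump}) for $a(1/x)$ and substitute $1/x$ for $x$. The resulting pair satisfies $(b+K\vt)\bar\psi=\bar\chi$. Integration by parts gives $\oint\bar\psi\chi=\oint\bar\chi\psi$, that is, $\chi_0=\bar\chi_0$. Hence $h_0$ is unchanged, and so is $F$.
\end{proof}

\subsection{Formulas for the derivatives}

Now let $a=\sum_{n\ne0}a_nx^{-n}$ range over Laurent polynomials. The coefficients of $F$ are then elements of the Poisson algebra of Sect.~\ref{sect_basics}, regarded as functions of $a$. Define $W^p_n$, with the notation (\ref{eq_series}), by
\[
W_0(u)=\pa_uF,\qquad W_n(u)=-\pa F/\pa a_{-n}\quad(n\ne0).
\]
The element $W^p_n$ is homogeneous of degree $p+1$, and $W_n(u)=\oint x^n\log b$ at $K=0$. From the definitions, for $n\ne0$,
\begin{equation}\label{eq_low}
\begin{gathered}
\{W^{p+1}_0,a_n\}=n(p+1)W^p_n,\\
W^0_0=\tfrac K2,\qquad W^1_0=-\tfrac12\oint a^2-\tfrac{K^2}{12},\qquad W^0_n=-a_n .
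\end{gathered}
\end{equation}
We substitute $W$ for $\sW$ in the series of Sect.~\ref{sect_def}, taking $\epsilon=1$ if $|z|<1$ and $\epsilon=-1$ if $|z|>1$. With $D_z=D_{c_z}$, we then have
\[
\Phi(z,u)=D_zF .
\]
The derivation $A\mapsto A'$ is the Benjamin--Ono flow
\begin{equation}\label{eq_BO}
a'=a\,\vt a+\tfrac K2\vt^2(a_+-a_-)-\tfrac K2\vt a .
\end{equation}

\begin{lemma}\label{lem_flow}
We have
\[
h'=(u-\tfrac K2)\vt h+\vt a-\tfrac K2\vt^2h+\tfrac K2\big((\vt h_+)^2-(\vt h_-)^2\big).
\]
In particular $h_0'=0$ and $F'=0$.
\end{lemma}

\begin{proof}
By (\ref{eq_miura}), $h'$ is the unique solution $y$ of $y\exp h-K\vt y_+=-a'$. The term $-\frac K2\vt h$ accounts for the last term of (\ref{eq_BO}), so we omit both. Let $y$ be the rest of the asserted formula, and put $g=\exp h$ and $j=\vt h_+$. From $u=a+g-Kj$ we get
\[
y=a\,\vt h+K\vt j-\tfrac K2\big(\vt^2h+(\vt h)^2\big),\qquad
gy=a\,\vt g+Kg\,\vt j-\tfrac K2\vt^2g .
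\]
On the other hand, $y_+=uj+\vt a_+-\frac K2\vt j+\frac K2j^2$, and so
\[
K\vt y_+=K(a+g)\vt j+K\vt^2a_+-\tfrac{K^2}2\vt^2j .
\]
Since $g-Kj=u-a$, the difference is $-a\vt a+\frac K2\vt^2a-K\vt^2a_+$, as required.
\end{proof}

\begin{proposition}\label{prop_A}
Put $V(z)=\sum_nn\epsilon_nW^0_nz^{-n}$. Modulo $K^3$,
\[
\Phi'\equiv u\,\vt_z\Phi+\frac K2(\vt_z\Phi)^2+V(z)+\frac{K^2}{12}(\vt_z^3-\vt_z)\pa_u\Phi .
\]
\end{proposition}

\begin{proof}
Let $\varphi^\pm=\pm(F[b]-F[b\mp Kc_z])/K$. By Lemma~\ref{lem_fay}~(i), $\varphi^+$ differs from $-\log\Psi[b+K/2](z)$ by a conserved quantity independent of $z$. So Lemma~\ref{lem_flow} gives the case of the upper sign in
\begin{equation}\label{eq_heat}
(\varphi^\pm)'=u\,\vt_z\varphi^\pm\mp\tfrac K2\vt_z^2\varphi^\pm+\tfrac K2(\vt_z\varphi^\pm)^2+V(z).
\end{equation}
The substitution $a(x)\mapsto a(1/x)$, $z\mapsto1/z$ reverses the flow (\ref{eq_BO}) and fixes $V$. By Lemma~\ref{lem_fay}~(iii) it takes $\varphi^+$ to $-\varphi^-$. This gives the lower sign.

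Write $\Phi_k=D_z^kF$, so that $\varphi^\pm\equiv\Phi\mp\frac K2\Phi_2+\frac{K^2}6\Phi_3$. The average of the two equations (\ref{eq_heat}) is
\[
\Phi'\equiv u\,\vt_z\Phi+\tfrac K2(\vt_z\Phi)^2+V
+K^2\Big(\tfrac14\vt_z^2\Phi_2-\tfrac16(\Phi_3'-u\,\vt_z\Phi_3)\Big).
\]
In the last parentheses we may set $K=0$. Then $\Phi_2=\oint c_z^2b^{-1}$, $\Phi_3=-\oint c_z^3b^{-2}$ and $b'=(u-b)\vt b$. Since $\vt c_z=-\vt_zc_z$, integration by parts gives $\Phi_3'-u\vt_z\Phi_3=2\vt_z\oint c_z^3b^{-1}$. Finally, (\ref{eq_cc}) implies
\[
\tfrac14\vt_z^2(c_z^2)-\tfrac13\vt_z(c_z^3)=\tfrac1{12}(\vt_z^3-\vt_z)c_z,
\]
and $\oint c_zb^{-1}=\pa_u\Phi$ at $K=0$.
\end{proof}

\begin{proposition}\label{prop_B}
Modulo $K^3$,
\[
\vt_zD_z\Phi(w,u)\equiv\frac{N(z,w;u)-c}K-\frac{K^2}{12}\,\pa_u^3\oint(\vt_z^2c_z)(\vt_wc_w)\log b .
\]
\end{proposition}

\begin{proof}
Put $y=c_z-c_w$, and write $H(y\pm1)=H_{\rm ev}\pm H_{\rm odd}$. By Lemma~\ref{lem_fay}~(ii),
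\begin{equation}\label{eq_logfay}
H(c_z+c_w)-H_{\rm ev}=\log\frac{z\exp(H_{\rm odd})-w\exp(-H_{\rm odd})}{z-w}.
\end{equation}
At $K=0$ we have $D_f^4F=\pa_u^3\oint f^4\log b$. So, modulo $K^4$,
\[
H_{\rm odd}\equiv\xi+\frac{K^3}{48}\pa_u^3\oint(y^3+y)\log b,\qquad
\xi=\frac K2\pa_u\big(\Phi(z,u)-\Phi(w,u)\big),
\]
and the left side of (\ref{eq_logfay}) is
\[
KD_zD_wF-\frac K4\pa_u^2F+\frac{K^3}{192}\pa_u^3\oint\big((c_z+c_w)^4-y^4-6y^2-1\big)\log b .
\]
By (\ref{eq_cc}), $(c_z+c_w)^2=y^2+4cy+1$. Also $(c^2-\frac14)y^2=(\vt_zc_z)(\vt_wc_w)$. Hence
\[
(c_z+c_w)^4-y^4-6y^2-1=8c\,(y^3+y)+16(\vt_zc_z)(\vt_wc_w).
\]
The right side of (\ref{eq_logfay}) has derivative $2c$ at $H_{\rm odd}=0$, so the terms with $y^3+y$ cancel. We are left with
\[
KD_z\Phi(w,u)-\frac K4\pa_u^2F\equiv\log\frac{z\exp(\xi)-w\exp(-\xi)}{z-w}
-\frac{K^3}{12}\pa_u^3\oint(\vt_zc_z)(\vt_wc_w)\log b
\]
modulo $K^4$. Apply $\vt_z$, divide by $K$, and use (\ref{eq_edge}).
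\end{proof}

\subsection{Formulas for the Chern character operators}

We now lift the $W^p_n$ to $\A$. Put $W^0_0=K/2$. Let $W^{k+1}_0\in\A$ be the unique element that reduces modulo $e$ to the one above, and modulo $K$ to $(k+1)!\,G_k-\delta_{k,0}\,e/12$. These two requirements agree modulo $(K,e)$. For $n\ne0$, define $W^p_n\in\A$ by the first equation of (\ref{eq_low}).

The next proposition expresses $\fG_k(\alpha)$ through the Heisenberg operators. Other forms of this expression are given in \cite{LS, Moz}.

\begin{proposition}\label{prop_chern}
For every $X$, $\alpha$ and $k\ge0$,
\[
W^{k+1}_0(\alpha)=(k+1)!\,\fG_k(\alpha)-\delta_{k,0}\int_X\frac{K^2+e}{12}\,\alpha .
\]
\end{proposition}

\begin{proof}
We claim that $(W_0^{k+1})'=0$ and $\{W^{k+1}_0,a_{-1}\}=(k+1)a_{-1}^{(k)}$ in $\A$. Modulo $K$ this follows from Theorems~\ref{th_known} and \ref{th_LQW} and Lemma~\ref{lem_faithful}. Modulo $e$, the first identity is Lemma~\ref{lem_flow}. The coefficient of $z$ in Proposition~\ref{prop_A} gives $W^{k+1}_{-1}=(W^k_{-1})'$. Hence $W^k_{-1}=-a_{-1}^{(k)}$, which is the second identity.

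The two sides of the proposition agree on $\vac$, by (\ref{eq_low}) and because $R$ vanishes in degrees above $2$. So they are equal by Theorem~\ref{th_known}~(iii) and (iv).
\end{proof}

\section{\bf Action of the nonlinear $\mathcal W$ algebra on $\fock$}\label{sect_action}

\begin{definition}\label{def_W}
For $n\ne0$, put $\fW^p_n(\alpha)=\frac{p!}n[\fG_p(\alpha),\fa_n(1_X)]$. Let $\fW^p_0(\alpha)$ be the cup product with
\[
-p!\;p_{1*}\big([\operatorname{ch}(\mathcal I)\,p_2^*\operatorname{td}(X)]_{p+1}\cdot p_2^*\alpha\big),
\]
where $\mathcal I$ is the universal ideal sheaf. Explicitly,
\[
\fW^0_0(\alpha)=\int_X\frac K2\,\alpha,\qquad
\fW^1_0(\alpha)=\fG_0(\alpha)-\int_X\frac{K^2+e}{12}\,\alpha,\qquad
\fW^p_0=p!\,\fG_{p-1}\quad(p\ge2).
\]
\end{definition}

By Proposition~\ref{prop_chern}, $\fW^p_n(\alpha)=W^p_n(\alpha)$. Let $\Gamma^{p,q}_{m,n}(\alpha)$ be the operator obtained from Definition~\ref{def_Gamma} by the rule
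\[
\gamma\,\sW^{p_1}_{n_1}\cdots\sW^{p_j}_{n_j}\ \longmapsto\ \fW^{p_1}_{n_1}\cdots\fW^{p_j}_{n_j}\big(\tau_{j*}(\gamma\alpha)\big),\qquad\gamma\in\Q[K,e].
\]
For $j=0$ the right side means $\int_X\gamma\alpha$. By Lemma~\ref{lem_shape}, only the terms with $j\le3$ survive, and the order of the factors does not matter. Our main result is the following.

\begin{theorem}\label{th_main}
Let $X$ be any smooth projective surface. For all $p,q\ge0$, $m,n\in\Z$ and $\alpha,\beta\in H^*(X)$,
\begin{equation}\label{eq_main}
[\fW^p_m(\alpha),\fW^q_n(\beta)]=\Gamma^{p,q}_{m,n}(\alpha\beta).
\end{equation}
Equivalently, $\{W^p_m,W^q_n\}=\Gamma^{p,q}_{m,n}|_{\sW=W}$ in $\A$.
\end{theorem}

The two forms are equivalent by (\ref{eq_transfer}) and Lemma~\ref{lem_faithful}. We postpone the proof to Sect.~\ref{sect_proof} and turn to the consequences. Let $I$ be the set of pairs $(p,n)\neq(0,0)$.

\begin{theorem}\label{th_pbw}
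Let $\mathcal U_X$ be the algebra generated by all $\fG_k(\alpha)$ and $\fa_n(\alpha)$. Order the operators $\fW^p_n(\alpha)$, where $(p,n)\in I$ and $\alpha$ runs over a homogeneous basis of $H^*(X)$. Then the ordered monomials with no repeated odd factor form a basis of $\mathcal U_X$. The relations (\ref{eq_main}), together with the value of $\fW^0_0$, are a presentation of $\mathcal U_X$.
\end{theorem}

\begin{proof}
Give $\fW^p_n(\alpha)$ degree $p+1$. By Lemma~\ref{lem_shape}~(i), the relations (\ref{eq_main}) lower the degree. So they reduce every monomial to a combination of ordered ones, and it remains to prove independence.

The normally ordered expression of an operator is unique, and its part of greatest length multiplies supercommutatively. For $\fW^p_n(\alpha)$ this part is
\[
\omega^p_n(\alpha)=-\frac1{p+1}:a^{p+1}:_n(\alpha).
\]
Consider finitely many of these symbols, and choose an integer $M$ larger than all the numbers $2|n|$ involved. Make the substitution $\fa_{-M}(\beta)\mapsto\fa_{-M}(\beta)+\int_X\beta$, that is, $a\mapsto a+x^M$. Then $\omega^p_n(\alpha)$ becomes $-\fa_{n+pM}(\alpha)$ plus terms of length at least two. The integers $n+pM$ are distinct and nonzero. Hence the symbols generate a free supercommutative algebra.
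\end{proof}

The same substitution shows that the $W^p_n$ with $(p,n)\in I$ are algebraically independent modulo $(K,e)$.

\begin{remark}\label{rem_coha}
By \cite[Theorems A and B]{MMSV}, the cohomological Hall algebra of zero-dimensional sheaves on $X$ is generated in length one. It has the graded dimension of a free supercommutative algebra on generators of bidegree $(n,2p-2+|\alpha|)$, where $n\ge1$, $p\ge0$ and $\alpha$ runs over a basis. In its action on $\fock$, the length-one part acts by the operators $\fa^{(p)}_{-1}(\alpha)$. By Theorem~\ref{th_main} and Lemma~\ref{lem_shape}, these generate the same algebra as the $\fW^p_n(\alpha)$ with $n<0$. That algebra has the same graded dimension by Theorem~\ref{th_pbw}, so it is isomorphic to the Hall algebra. Thus (\ref{eq_main}) with $m,n<0$ is a complete table of commutators for the Hall algebra.
\end{remark}

\begin{theorem}\label{th_lie}
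The Lie superalgebra generated by all $\fG_k(\alpha)$ and $\fa_n(\alpha)$ has a basis consisting of the identity and the operators
\[
\fW^{p_1}_{n_1}\cdots\fW^{p_j}_{n_j}(\tau_{j*}\alpha),\qquad j=1,2,3.
\]
Here $\{(p_i,n_i)\}$ runs over the multisets of size $j$ in $I$, and $\alpha$ runs over a basis of $K^{j-1}H^*(X)$. In particular, the span of the identity and the $\fW^p_n(\alpha)$ is closed under the bracket if and only if $K$ is numerically trivial.
\end{theorem}

\begin{proof}
The map $\tau_{j*}$ is injective and its image consists of symmetric tensors. So independence follows from Theorem~\ref{th_pbw}.

Let $S_j$ be the space of rational polynomials of degree at most $j$ in the $W^p_n$, $(p,n)\in I$. Let $\mathfrak g\subset\A$ be the Lie algebra over $R$ generated by the $W^p_0$ and the $a_n$. By (\ref{eq_transfer}), it suffices to prove that
\[
\mathfrak g=RS_1+KS_2+K^2S_3 .
\]
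The right side is closed under the bracket by Theorem~\ref{th_main}, Lemma~\ref{lem_shape}~(i) and the Leibniz rule. So it contains $\mathfrak g$. Clearly $RS_1\subset\mathfrak g$.

Let $\{\,,\}_0$ be the bracket modulo $(K,e)$. By Lemma~\ref{lem_shape}~(iii), $\{S_1,a_{-1}\}_0=S_1$. It follows that $a_{-1}^j$ generates $S_j$ as an $S_1$-module. Indeed, if a submodule contains $a_{-1}^{j-i}S_i$ with $i<j$, then the Leibniz rule shows that it contains $a_{-1}^{j-i-1}S_{i+1}$.

The first line of (\ref{eq_examples}) gives $\{W^0_{-1},W^3_{-1}\}\equiv-\frac K2a_{-1}^2$ modulo $RS_1$. So $Ka_{-1}^2\in\mathfrak g$. By the previous paragraph, $KS_2\subset\mathfrak g+K^2S_3$, and therefore $K^2S_2\subset\mathfrak g$. For the same reason, the proof will be complete once we know that $K^2a_{-1}^3\in\mathfrak g$.

For $m,n<0$ we have $\{W^1_m,a_n\}=-na_{m+n}$. Hence $\mathfrak g$ contains $Ka_{-1}a_{-2}$ and $Ka_{-1}a_{-3}$, and then $Ka_{-2}^2$. By (\ref{eq_low}) and (\ref{eq_examples}), it contains
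\begin{align*}
A_1=\{W^3_0,Ka_{-1}a_{-2}\}&=-3Ka_{-2}W^2_{-1}-6Ka_{-1}W^2_{-2},\\
A_2=\{W^3_{-1},Ka_{-1}^2\}&=-6Ka_{-1}W^2_{-2}-K^2a_{-1}^3,\\
A_3=\{W^3_1,Ka_{-2}^2\}&=-12Ka_{-2}W^2_{-1}-8K^2a_{-2}W^1_{-1}.
\end{align*}
Finally, $A_1-A_2-A_3/4\equiv K^2a_{-1}^3$ modulo $K^2S_2$.
\end{proof}

For $r\in\Q$, define the structure polynomials {\em of level $r$} by replacing $\delta_{n,0}$ with $r\delta_{n,0}$ in (\ref{eq_series}). For $mn>0$ they do not depend on $r$.

\begin{theorem}\label{th_level}
Let $\mathcal Y$ be an associative superalgebra, and let $Y^p_n:H^*(X)\to\mathcal Y$ be even linear maps, for $p\ge0$ and $n\in\Z$. Suppose that they satisfy the level $r$ version of (\ref{eq_main}), with products taken in any fixed order, whenever $mn>0$ or $|m|,|n|\le1$. Then they satisfy it for all $m,n$.
\end{theorem}

\begin{proof}
We first show that $\{\sW^p_m,\sW^q_n\}=\Gamma^{p,q}_{m,n}$ defines a Poisson bracket on $R[\sW]$ at every level. For $r=1$, the Jacobi identity holds modulo $\sW^0_0-K/2$, by Theorem~\ref{th_main} and algebraic independence. For $\lambda\in\Q$, the automorphism $\sW_n(u)\mapsto\sW_n(u+\lambda)$ preserves the bracket and adds $\lambda$ to $\sW^0_0$. So the Jacobi identity holds identically. For $r\ne0$, consider the automorphism that sends $K$ to $rK$ and $\sW^p_n$ to $\sW^p_n/r$, and fixes $K^2-e$. It carries the bracket of level $1$ to a nonzero multiple of the bracket of level $r$. The case $r=0$ follows because the identity is polynomial in $r$.

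Now define products and brackets of maps $H^*(X)\to\mathcal Y$ as in (\ref{eq_transfer}), with $\{A,B\}(\alpha)=[A(\alpha),B(1_X)]$. Let $\mathcal L$ be generated over $R$, under these two operations, by $1$ and the $Y^p_n$ with $|n|\le1$. The first equation of (\ref{eq_transfer}) holds for these generators, and it passes to products and brackets. Consequently $\mathcal L$ satisfies the Jacobi identity, the Leibniz rule, and $AB-BA=e\{A,B\}$.

For $n\ge2$, Lemma~\ref{lem_shape} gives
\begin{equation}\label{eq_step}
(q+1)\sW^q_n=\{\sW^0_1,\sW^{q+1}_{n-1}\}+Kf+\gamma\,\sW^{q-2}_n .
\end{equation}
Here $f$ is a polynomial in the $\sW_k$ with $0<k<n$, and $\gamma\in R$ vanishes if $q<2$. By hypothesis the $Y^p_n$ satisfy the same equation, and similarly for $n\le-2$. So they all lie in $\mathcal L$.

We prove the remaining relations by induction on $|m|+|n|$, and then on $p+q$. Suppose that $m\le0$ and $n\ge2$, the other cases being symmetric. Take the bracket of $\sW^p_m$ with (\ref{eq_step}), and expand it by the Jacobi identity and the Leibniz rule. By Lemma~\ref{lem_shape}~(ii), this uses only pairs of modes of the same sign and pairs covered by the induction hypothesis. Hence the same computation is valid in $\mathcal L$.
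\end{proof}

\begin{remark}
The hypotheses of Theorem~\ref{th_level} are relations of affine Yangian type, as studied in \cite{MMSV, Pf, LS}. Those with $mn>0$ hold in the Hall algebra and its opposite (Remark~\ref{rem_coha}). Replacing $\mathcal I$ in Definition~\ref{def_W} by a sheaf of rank $r$ corresponds to level $r$. The theorem is purely algebraic, and we do not verify its hypotheses for moduli spaces of higher rank here.
\end{remark}

\section{\bf Proof of Theorem~\ref{th_main}}\label{sect_proof}

\subsection{Outline of the proof}

If $m=n=0$, both sides of (\ref{eq_main}) vanish. On a $K3$ surface we have $\fW^p_n=\fJ^p_n$, except that $\fW^1_0(\alpha)=\fJ^1_0(\alpha)-\int_Xe\alpha/12$. This shift changes $\gamma^{1,1}$ in Theorem~\ref{th_LQW} to $(m^3+m)e/12$, and $\gamma^{2,0}$ and $\gamma^{0,2}$ to $m^3e/6$. These are the values of $-eE^{p,q}_{m,-m}/12$. By Lemmas~\ref{lem_shape}~(iii) and \ref{lem_faithful}, the theorem therefore holds modulo $K$.

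It remains to work in the commutative algebra $\A/e\A$. Fix signs $\epsilon,\eta$, and let $E$ be the series whose coefficient of $z^{-m}w^{-n}u^{-p-1}v^{-q-1}$ is $\epsilon_m\eta_nE^{p,q}_{m,n}$. Put
\[
B=\{\Phi(z,u),\Phi(w,v)\},\qquad Z=B-C-\frac{K^2}{12}E,
\]
and denote the coefficients of $Z$ by $Z^{p,q}_{m,n}$. We must show that they vanish for $(m,n)\neq(0,0)$. Define
\[
\nabla f=f'-P(z,u)\,\vt_zf-P(w,v)\,\vt_wf,
\]
and write $f\sim g$ if the coefficients of $u^{-p-1}v^{-q-1}$ in $f$ and $g$ agree for all $p,q\ge0$. We shall prove that $\nabla Z\sim0$, and that $Z^{p,q}_{m,n}=0$ when $pq=0$. An induction then finishes the proof.

\subsection{Calculation of $\nabla B$ and $\nabla C$}

The derivation $A\mapsto A'$ respects the bracket. So Proposition~\ref{prop_A} gives
\[
\nabla B=\{V(z),\Phi(w,v)\}+\{\Phi(z,u),V(w)\}+\frac{K^2}{12}LB\ \sim\ \frac{K^2}{12}LB,
\]
where $L=(\vt_z^3-\vt_z)\pa_u+(\vt_w^3-\vt_w)\pa_v$.

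Since (\ref{eq_C}) involves a division by $K$, we treat $C$ over $\Q[K,\sW]$. Define derivations $\pa_0,\pa_1$ of this ring by
\[
\pa_0\Phi=u\,\vt_z\Phi+\tfrac K2(\vt_z\Phi)^2+V(z),\qquad
\pa_1\Phi=(\vt_z^3-\vt_z)\pa_u\Phi .
\]
Under $\sW\mapsto W$, the derivation $\pa_0+\frac{K^2}{12}\pa_1$ becomes $A\mapsto A'$. Let $\nabla_0$ be $\nabla$ with $\pa_0f$ in place of $f'$. We claim that $\nabla_0C\sim0$.

Differentiating the definition of $\pa_0$, we find
\[
\pa_0P=P\,\vt_zP+K\vt_zV,\qquad \pa_0\log\Lambda=P\,\vt_z\log\Lambda-u .
\]
Hence $\theta=\log\Lambda(z,v)-\log\Lambda(w,v)$ satisfies $\pa_0\theta=P(z,v)\vt_z\theta+P(w,v)\vt_w\theta$. Since $N=N(z,w;v)$ equals $\vt_z\log\sinh(\theta/2)$, we get
\[
\pa_0N=\vt_z\big(P(z,v)N\big)+P(w,v)\,\vt_wN .
\]
With $Q=P(z,u)-P(z,v)$, it follows that
\[
\nabla_0N=N\,\vt_zP(z,v)-Q\,\vt_zN,\qquad \nabla_0Q=Q\,\vt_zP(z,v).
\]
Therefore $\nabla_0(N/Q)=-\vt_zN$, which does not depend on $u$. In the same way, $\nabla_0$ of the second fraction in (\ref{eq_C}) does not depend on $v$. This proves the claim.

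\subsection{Calculation of the remaining terms}

We now know that
\begin{equation}\label{eq_rest}
\nabla Z\sim\frac{K^2}{12}\big(LB-\pa_1C-\nabla_0E\big).
\end{equation}
Inside the parentheses we may set $K=0$. Then $B=C$ is given by Lemma~\ref{lem_shape}~(iii). Take the coefficient of $\epsilon_m\eta_nz^{-m}w^{-n}$, and replace $u^{-p-1}v^{-q-1}$ by $s^pt^q/(p!\,q!)$. This turns $\vt_z$, $u$, $\pa_u$ into $-m$, $\pa_s$, $-s$, and similarly for $w$ and $v$. Moreover, at $K=0$,
\[
\pa_0\widehat\sW_k(s)=-k\,\pa_s\widehat\sW_k(s),\qquad
\pa_1\widehat\sW_k(s)=(k^3-k)\,s\,\widehat\sW_k(s).
\]
With $k=m+n$, the parentheses in (\ref{eq_rest}) become $\widehat\sW_k(s+t)$ times
\[
(mt-ns)\big((m^3-m)s+(n^3-n)t-(k^3-k)(s+t)\big)-(m\pa_s+n\pa_t)\Omega_{m,n}(s,t).
\]
This polynomial vanishes. Indeed, $m\pa_s+n\pa_t$ kills $ns-mt$, and it sends the second factor of $\Omega_{m,n}$ to $(k^3-k)(s+t)-(m^3-m)s-(n^3-n)t$. Thus $\nabla Z\sim0$.

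\subsection{Calculation of the commutator when $pq=0$}

By (\ref{eq_low}), $\{W^0_m,\,\cdot\,\}=m\,\pa/\pa a_{-m}$ for $m\neq0$, and $W^0_0$ is central. So the coefficient of $u^{-1}$ in $B$ is $\vt_zD_z\Phi(w,v)$. The coefficient of $u^{-1}$ in $C$ is given by Lemma~\ref{lem_regular}. Since $\Omega_{m,n}(0,t)=-m^2nt^3$, the coefficient of $u^{-1}$ in $E$ at $K=0$ is
\[
\sum_{m,n}\epsilon_m\eta_n\,m^2n\,\pa_v^3W_{m+n}(v)\,z^{-m}w^{-n}
=-\pa_v^3\oint(\vt_z^2c_z)(\vt_wc_w)\log(v-a).
\]
Proposition~\ref{prop_B} now says exactly that $Z^{0,q}_{m,n}=0$. The series $B$, $C$ and $E$ change sign when $(z,\epsilon,u)$ and $(w,\eta,v)$ are exchanged. Hence $Z^{p,0}_{m,n}=0$ as well.

\subsection{Completion of the proof}

We show by induction on $p+q$ that $Z^{p,q}_{m,n}=0$ for all $(m,n)\ne(0,0)$. The case $p+q=0$ has just been treated. Assume the statement for $p+q\le\ell$, and take $p+q=\ell$. The coefficient of $z^{-m}w^{-n}u^{-p-1}v^{-q-1}$ in $\nabla Z\sim0$ gives
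\[
m\,Z^{p+1,q}_{m,n}+n\,Z^{p,q+1}_{m,n}=0 .
\]
All other contributions vanish by the induction hypothesis, because $P(z,u)=u+O(u^{-1})$ and because $\vt_z$ and $\vt_w$ kill the terms with lower indices $(0,0)$. If $m\neq0$, start from $Z^{0,\ell+1}_{m,n}=0$. If $n\ne0$, start from $Z^{\ell+1,0}_{m,n}=0$. In either case, all $Z^{p,q}_{m,n}$ with $p+q=\ell+1$ vanish.

So the identity of Theorem~\ref{th_main} holds modulo $e$ as well as modulo $K$, and hence it holds in $\A$. \qed

\end{document}
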